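\documentclass[11pt]{article}

\usepackage[a4paper,top=3cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{rw}{Related works}
\newtheorem*{plan}{Plan of the paper}
\newtheorem*{notation}{Notation}
\newtheorem*{note}{Note}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\FM}{FM}
\DeclareMathOperator{\Aut}{Aut}
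\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Mat}{Mat}

\title{\textbf{The number of Fourier-Mukai partners\\ of an arbitrary cubic fourfold}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the number of Fourier-Mukai partners of every smooth complex cubic fourfold $Y$. The answer is a linear combination of explicit Euler products, and the number of terms is bounded independently of $Y$. If $H^{2,2}(Y,\Z)$ has rank $\rho\geq 2$ and discriminant $d$, we deduce that $Y$ has $d^{\rho/2-1+o(1)}$ partners, with a power-saving asymptotic formula when $\rho\geq 4$. In particular, only finitely many lattices of rank at least three occur as $H^{2,2}(Y,\Z)$ for a cubic fourfold which is determined by its Kuznetsov component.
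\end{abstract}

\section{Introduction}

Let $Y\subset\mathbb{P}^5_{\C}$ be a smooth cubic hypersurface. Its Kuznetsov component is the K3 category $\A_Y$ defined by
$$\mathrm{D}^b(Y)=\langle \A_Y,\cO_Y,\cO_Y(1),\cO_Y(2)\rangle .$$
We call a smooth cubic $Y'$ a \textbf{Fourier-Mukai partner} of $Y$ when $\A_Y$ and $\A_{Y'}$ are equivalent; any exact $\C$-linear equivalence between them is of Fourier-Mukai type (see \cite{LPZ}, Theorem 1.3). Huybrechts proved in \cite{Huy} that the set $\FM(Y)$ of isomorphism classes of partners is finite, and the problem is to count it.

Let $\rho$ be the rank and $d$ the discriminant of $H^{2,2}(Y,\Z)$, so that $1\leq\rho\leq 21$. For $\rho=1$ the only partner is $Y$ itself (see \cite{Huy}). Pertusi treated the very general cubic with $\rho=2$ and an associated K3 surface: if the surface has $m$ partners, then $Y$ has $m$ or $\lceil m/2\rceil$, according to the class of $d$ modulo $6$ (see \cite{Per}, Theorem 1.1). Fan and Lai extended the count to the very general member of every Hassett divisor in \cite{FL1} and \cite{FL2}.

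For $\rho\geq3$ there is a new difficulty. Some of the Hodge structures which should give partners lie outside the image of the period map, because they contain roots. The known methods, in \cite{BBM} and \cite{MM}, list a genus of definite lattices and discard the bad cases one at a time, and both make assumptions on $Y$. The roots are one of the two reasons for which \cite{BBM} regards a closed formula as out of reach.

We prove a closed formula with no assumption on $Y$. Set $r:=\rho-1$ and let $T$ be the transcendental lattice of $\A_Y$, with discriminant form $d(T)$. By their action on $T^{2,0}$, the Hodge isometries of $T$ are identified with the $w$-th roots of unity, for some even $w\leq 66$. Let $\zeta$ be a root of unity, with minimal polynomial $\Phi_\zeta$ of degree $e$. We need three notions.
\begin{itemize}
\item A \emph{$\zeta$-lattice} is an even lattice with a $\Z[\zeta]$-module structure such that $\zeta$ acts by an isometry. For a finite quadratic form $D$ with such an action, we put
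$$m^\zeta_k(D):=\sum_{(M,\varphi)}\frac{1}{|\Aut(M,\varphi)|}.$$
The sum is over the isomorphism classes of positive definite $\zeta$-lattices $M$ of rank $k$ over $\Z[\zeta]$, \emph{marked} by a $\Z[\zeta]$-linear isometry $\varphi:d(M)\cong D$. It is zero unless $k$ is a non-negative integer. For $\zeta=\pm1$ we write $m_k(D)$.
\item A \emph{gluing} of two finite quadratic forms $C$ and $D$ is an isotropic subgroup $H\subset C\oplus D$ with $H\cap C=H\cap D=0$.
\item Consider the pairs $(R,g)$, where $R$ is an even lattice containing $A_2$ with negative definite orthogonal complement $S$ of rank $s\leq 20$, and $g$ is an isometry of $R$ fixing $A_2$ pointwise, such that $\Phi_\zeta(g)$ is injective on $S$ and zero on $d(R)$. Isomorphisms of pairs are required to be the identity on $A_2$. The set $\cR_\zeta$ of isomorphism classes is finite (see Lemma \ref{finite}) and does not depend on $Y$. We put $\sgn(R,g):=(-1)^s$ if $\zeta=\pm1$, and $\sgn(R,g):=\det g$ otherwise.
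\end{itemize}

\begin{thm}\label{main}
For every smooth cubic fourfold $Y$, we have
\begin{equation}\label{formula}
\#\FM(Y)=\frac1w\sum_{\zeta^w=1}\zeta^{-48}\sum_{(R,g)\in\cR_\zeta}\frac{\sgn(R,g)}{|\Aut(R,g)|}\sum_H m^{\zeta}_{(r-s)/e}(H^\perp/H).
\end{equation}
Here $H$ runs over the gluings of $d(R)$ and $d(T)$ which are stable under $g\oplus\zeta$, and $\zeta$ acts on $H^\perp/H$ as $g\oplus\zeta$. The number of terms is bounded by an absolute constant. Each mass $m_k^\zeta$ with $k\geq1$ is zero or is given by the Euler product of Proposition \ref{mass}, according to a local criterion (Proposition \ref{exist} and Remark \ref{existrmk}).
\end{thm}

Thus no genus depending on $Y$ has to be listed, and no lattice has to be tested for roots. This makes it possible to find the size of $\FM(Y)$ in every rank. For an even lattice $C$, we put
$$\mu_k(C):=\sum_H m_k(H^\perp/H),$$
where $H$ runs over all gluings of $d(C)$ and $d(T)$.

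\begin{thm}\label{growth}
Let $\eps>0$. Every smooth cubic fourfold with $\rho\geq2$ satisfies
$$d^{\rho/2-1-\eps}\ll\#\FM(Y)\ll d^{\rho/2-1+\eps}.$$
If $\rho\geq4$, then, with effective constants,
$$\#\FM(Y)=\frac{\mu_r(A_2)}{w}\left(1+O(d^{-1/2+\eps})\right)\quad\text{and}\quad \mu_r(A_2)\gg\frac{d^{\rho/2-1}}{\log\log 3d}.$$
\end{thm}

\begin{cor}\label{torelli}
For each $n$, only finitely many lattices of rank at least $3$ occur as $H^{2,2}(Y,\Z)$ for a cubic fourfold $Y$ with at most $n$ Fourier-Mukai partners. Only finitely many cubic fourfolds with $\rho=21$ have at most $n$ partners.
\end{cor}

The bound on the rank is sharp, by Example \ref{ex2}. Theorem \ref{growth} also shows that the comparison with K3 surfaces found in \cite{Per} breaks down in high rank. Indeed, for $\rho\geq13$ the associated K3 surface has Picard number at least $12$, so it has no partner other than itself (see \cite{HLOY}).

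In low rank we determine all the coefficients of \eqref{formula}. For a positive definite root lattice $\Delta$ of type $ADE$, possibly reducible or zero, with rank $n$ and Weyl group exponents $e_1,\dots,e_n$, we set
$$c(\Delta):=(-1)^n\,\frac{e_1\cdots e_n}{|\Or(\Delta)|}.$$

\begin{thm}\label{low}
Assume that $\rho\leq6$ and $w=2$; the second condition is automatic if $\rho$ is even. Then
$$\#\FM(Y)=\frac12\sum_{n=0}^{r}\ \sum_{\rk\Delta=n}c(\Delta)\Big(\mu_{r-n}\big(A_2\oplus\Delta(-1)\big)-\mu_{r-n-1}\big(A_1\oplus\Delta(-1)\big)+\frac56\,\mu_{r-n-2}\big(\Delta(-1)\big)\Big).$$
\end{thm}

For instance, if $\rho=3$, $w=2$ and $d>3$ is prime, then $Y$ has exactly $\lceil h(-3d)/4\rceil-1$ partners, where $h$ denotes the class number (see Example \ref{ex3}).

Two facts are behind Theorem \ref{main}. The first is that every Hodge isometry between transcendental lattices of cubic fourfolds extends to the Mukai lattices (Proposition \ref{extend}). The second is that a period point comes from a smooth cubic exactly when a certain character is trivial on its stabilizer (Proposition \ref{character}). Averaging this character removes the unwanted period points, and the resulting sum can be expanded into masses.

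\begin{rw}
Counting partners through embeddings of $T$ is the method used for K3 surfaces in \cite{HLOY}. The algorithm of B\"ohning, von Bothmer and Marquand in \cite{BBM} assumes that $\rho<21$, that $Y$ is very general with its algebraic lattice, and that $T$ satisfies Nikulin's uniqueness criterion. Meinsma and Moschetti give in \cite{MM} a sum of double coset numbers over the root-free lattices of a genus. They assume that $3\nmid d$ and that $T$ determines $\A_Y$. The latter hypothesis always holds, by Proposition \ref{extend} and the theorem of Guo and Zhang in \cite{GZ}. Arbitrarily large sets of partners with $\rho=12$ are constructed in \cite{KM}.

Several of our tools have precedents. The proof of Proposition \ref{extend} is a spinor norm argument in the style of \cite{MiMo}. The exponent $48$ is the weight of the discriminant automorphic form of \cite{Laza}, Proposition 6.6, and the link between the discriminant of a hypersurface and the determinant of its cohomology is the subject of \cite{Sa}. The determinant character singles out the Leech lattice among the Niemeier lattices in a similar way (see \cite{CL}). King computed masses of root-free unimodular lattices by summing over root systems in \cite{Ki}. Our expansion is a trace formula for a definite orthogonal group (compare \cite{Ta}). Section 3 makes the Siegel mass formula explicit for marked lattices; for the local densities of unmarked lattices, see \cite{GY} and \cite{Cho}.
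\end{rw}

\begin{plan}
Section 2 collects what we need on lattices, periods and Mukai lattices. In Section 3 we evaluate the masses. Theorem \ref{main} is proved in Section 4. In Section 5 we deduce Theorems \ref{growth} and \ref{low} and work out some examples.
\end{plan}

\begin{notation}
The set $\FM(Y)$ contains the class of $Y$. The lattices $A_n$ are positive definite, and $\langle n\rangle$ is the rank one lattice with a generator of square $n$. We write $\nu(n)$ for the number of primes dividing $n$. The constants in $\ll$ and $O(\cdot)$ depend at most on $\eps$.
\end{notation}

\begin{note}
The preprint \cite{GZ} is needed only for $\rho=2,3$ (see Section 2.3). We do not tabulate the sets $\cR_\zeta$ beyond the range of Theorem \ref{low}, and we do not list the lattices of Corollary \ref{torelli}.
\end{note}

\section{Review of known results}

\subsection{Gluing of lattices}
We use the following facts from \cite{Ni}, Sections 1.4--1.6. Let $M_1$ and $M_2$ be even lattices. The even overlattices $P$ of $M_1\oplus M_2$ in which both summands are primitive correspond bijectively to the gluings $H$ of $d(M_1)$ and $d(M_2)$, and $d(P)=H^\perp/H$. A pair of isometries of $M_1$ and $M_2$ extends to $P$ if and only if it preserves $H$. The lattice $P$ is unimodular if and only if $H$ is the graph of an isometry $d(M_1(-1))\cong d(M_2)$.

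\subsection{Periods of cubic fourfolds}
Fix a copy of $A_2$ in $\tilde\Lambda:=U^{\oplus4}\oplus E_8(-1)^{\oplus2}$. By \cite{Ni}, Theorem 1.14.4, every embedding of $A_2$ in an even unimodular lattice of signature $(4,20)$ is isomorphic to this one. Let $L^0:=A_2^\perp$ and let $\Gamma$ be the group of isometries of $\tilde\Lambda$ fixing $A_2$ pointwise. Restriction identifies $\Gamma$ with the kernel of $\Or(L^0)\to\Or(d(L^0))=\{\pm1\}$. Hence $\Or(L^0)=\Gamma\times\{\pm1\}$.

A point $\sigma$ of
$$Q:=\{\sigma\in\mathbb{P}(L^0\otimes\C):(\sigma,\sigma)=0,\ (\sigma,\bar\sigma)>0\}$$
defines a Hodge structure on $L^0$. Its stabilizer $\Gamma_\sigma$ is finite, and we denote by $\zeta(g)$ the eigenvalue of $g\in\Gamma_\sigma$ on the line $\sigma$. We say that $\sigma$ is \emph{a period of $Y'$} if its Hodge structure is Hodge isometric to $H^4(Y',\Z)_{\mathrm{prim}}(1)$, taken with the opposite of the intersection form. A \emph{short root} is a vector $v\in L^0$ with $v^2=-2$. A \emph{long root} is a vector $v\in L^0$ with $v^2=-6$ and $(v,L^0)\subset3\Z$.

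\begin{thm}\label{periods}
\begin{enumerate}
\item \emph{(\cite{Voi})} Smooth cubic fourfolds with a common period are isomorphic.
\item \emph{(\cite{Laza}, \cite{Loo})} A point $\sigma\in Q$ is a period of a smooth cubic fourfold if and only if it is orthogonal to no short or long root.
\item \emph{(\cite{Zh}, Section 4)} In this case every element of $\Gamma_\sigma$ is induced by a projective automorphism of the cubic.
\end{enumerate}
\end{thm}

\subsection{The Mukai lattice and the derived Torelli theorem}
The Mukai lattice $\tilde H(\A_Y,\Z)$ is a weight two Hodge structure on a lattice isometric to $\tilde\Lambda$. Its algebraic part $N(\A_Y)$ has signature $(2,r)$ and contains a copy of $A_2$, whose orthogonal complement in the Mukai lattice is Hodge isometric to $H^4(Y,\Z)_{\mathrm{prim}}(1)$ (see \cite{AT}, Proposition 2.3). The lattice $T=T(\A_Y):=N(\A_Y)^\perp$ has signature $(2,20-r)$, and $|d(T)|=d$.

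A Hodge endomorphism of $T$ which kills $T^{2,0}$ is zero. Therefore the finite group $\Or_{\mathrm{Hdg}}(T)$ embeds in $\C^\times$, and each of its elements $\zeta$ makes $T$ a $\zeta$-lattice. So the degree of the $w$-th cyclotomic field divides $22-r$. This gives $w\leq66$, and $w=2$ if $\rho$ is even.

\begin{thm}[\cite{Huy}, Proposition 3.4 and Lemma 2.3; \cite{GZ}, Theorem 1.1]\label{dertor}
Two smooth cubic fourfolds are Fourier-Mukai partners if and only if their Mukai lattices are Hodge isometric.
\end{thm}

If $\rho\geq4$, then $N(\A_Y)$ is indefinite of rank at least five, hence isotropic. In that case $\A_Y$ is the derived category of a twisted K3 surface by \cite{BLM}, Proposition 33.1, and one can use \cite{HS}, Theorem 0.1, in place of \cite{GZ}.

\section{Masses of marked lattices}

Clearly $m_0^\zeta(D)$ is $1$ if $D=0$ and is $0$ otherwise. In this section we compute $m_k^\zeta(D)$ for $k\geq1$ and $ek\leq20$, which is the range occurring in \eqref{formula}.

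We set $\cO:=\Z[\zeta]$ and $E:=\Q(\zeta)$. Since $e\leq20$, the ring $\cO$ is principal (see \cite{Wa}, Theorem 11.1). Let $E_0:=E\cap\R$, with ring of integers $\cO_0$. For a prime $\fp$ of $\cO_0$, a subscript $\fp$ denotes $\fp$-adic completion. Throughout the section, ranks are taken over $\cO$.

\subsection{Some local computations}

Let $M$ be a $\zeta$-lattice of rank $k$. If $\zeta=\pm1$, let $B$ be its bilinear form and put $\kappa:=1$.

If $\zeta\neq\pm1$, put $\kappa:=-1$. The different of $\cO_0=\Z[\zeta+\bar\zeta]$ has a generator $\delta_0$, and $\delta:=(\zeta-\bar\zeta)\delta_0$ generates the different of $\cO$. So there is a unique skew-hermitian form $B:M\times M\to\cO$, linear in the second variable, such that $(x,y)=\Tr_{E/\Q}(B(x,y)/\delta)$. The two forms define the same dual lattice. Write $B(x,x)=(\zeta-\bar\zeta)b$ with $b\in E_0$. For $a\in\cO$ we have $(ax)^2/2=\Tr_{E_0/\Q}(a\bar ab/\delta_0)$, and the elements $a\bar a$ span $\cO_0$ additively. Hence the evenness of $M$ means that $b\in\cO_0$ for all $x$, i.e.\ that $B(x,x)$ has the form $z-\bar z$ with $z\in\cO$.

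In both cases, after choosing a basis, we can write
$$B=Z+\kappa Z^*\qquad\text{with } Z\in\Mat_k(\cO),$$
where $*$ is the conjugate transpose, and $M^\vee=B^{-1}\cO^k$. Forms of this shape over $\cO_\fp$ will also be called even.

\begin{lemma}\label{local}
\begin{enumerate}
\item If $\zeta\neq\pm1$, an even unimodular form of rank at least two over $\cO_\fp$ splits off a hyperbolic plane.
\item Let $M$ and $M'$ be $\zeta$-lattices of the same rank, and of the same determinant if $\zeta=\pm1$. Then every $\cO$-linear isometry $\psi:d(M)\cong d(M')$ lifts, for each $\fp$, to an $\cO_\fp$-linear isometry $M_\fp\cong M'_\fp$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) It is enough to find $x,y$ with $B(x,x)=0$ and $B(x,y)=1$. Indeed, if $B(y,y)=z-\bar z$, then $y+zx$ is isotropic as well. If $\fp$ is unramified in $E$, the unimodular hermitian form $B/(\zeta-\bar\zeta)$ has an orthonormal basis (see \cite{Ja}, Section 7; the split case is trivial). As $-1$ is a norm from $\cO_\fp$, such a pair exists.

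If $\fp$ ramifies, let $\pi$ be a uniformizer of $\cO_\fp$. The form is alternating and non-degenerate modulo $\pi$, so we can choose $x,y$ with $B(x,y)=1$. For $t\in\cO_{0,\fp}$ we have
$$B(x+t\pi y,x+t\pi y)=(\pi-\bar\pi)(a+t+\pi\bar\pi bt^2),$$
where $a,b\in\cO_{0,\fp}$ by evenness. By Hensel's lemma this vanishes for some $t$. Since $B(x+t\pi y,y)$ is a unit, we conclude by rescaling $y$.

(2) Glue $M(-1)$ to $M$ along the identity, and to $M'$ along $\psi$. We get even unimodular $\zeta$-lattices $P$ and $P'$ of the same even rank. Both $P_\fp$ and $P'_\fp$ are hyperbolic: for $\zeta\neq\pm1$ by (1), and for $\zeta=\pm1$ because even unimodular $\Z_p$-lattices are classified by rank and determinant. By Witt's theorem over semiperfect rings (see \cite{Fi}), an isometry between two direct summands, not necessarily orthogonal, of a unimodular quadratic space extends to the whole space. This applies to even forms over $\cO_\fp$, which are the quadratic spaces for the maximal form parameter. So there is an isometry $P_\fp\cong P'_\fp$ which is the identity on $M(-1)_\fp$. Its restriction to the orthogonal complements lifts $\psi$.
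\end{proof}

For $\zeta=\pm1$, part (2) is due to Nikulin (see \cite{Ni}, Section 1.9).

We now define the local factors attached to $D$ and $k$. Let $\ell_\fp$ be the minimal number of generators of the $\cO_\fp$-module $D_\fp$, and put $j_\fp:=k-\ell_\fp$. There is one exception: if $\zeta=\pm1$ and $D$ has an element of order two whose square is not an integer, we put $j_2:=k-\ell_2+1$.

Let $\zeta=\pm1$. Outside the exceptional case there is a unique even $\Z_p$-lattice $K_p$ of rank $\ell_p$ with discriminant form $D_p$ (see \cite{Ni}, Theorem 1.9.1). For $j=j_p$ even, let $\eta_p$ be the Kronecker symbol at $p$ of the unit $(-1)^{j/2}|D|/\det K_p$. We set
$$\beta_p:=\begin{cases}
1/2 & \text{if } j=0,\\
\prod_{0<2i<j}(1-p^{-2i}) & \text{if $j$ is odd},\\
(1-\eta_pp^{-j/2})\prod_{0<2i<j}(1-p^{-2i}) & \text{if $j>0$ is even}.
\end{cases}$$
For $\zeta\neq\pm1$ we set
$$\beta_\fp:=\prod_{i=1}^{j_\fp}\big(1-\chi_i(\fp)\,|\cO_0/\fp|^{-i}\big).$$
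Here $\chi_i(\fp)=1$ for $i$ even, while for $i$ odd it is $1$, $-1$ or $0$ as $\fp$ is split, inert or ramified in $E$.

Suppose that $M$ is positive definite of rank $k$, with $d(M)=D$. If $\zeta=\pm1$, then $j_p$ is the dimension of the quotient of $M/pM$ by the radical of the quadratic form $x^2/2$, i.e.\ by the isotropic vectors in the kernel of the bilinear form. This follows from the identification $x\mapsto px$ of the $p$-torsion of $D$ with that kernel. For $j_p$ even, the quotient is split exactly when $\eta_p=1$. If $\zeta\neq\pm1$, then $j_\fp$ is the rank of $B$ modulo the Jacobson radical of $\cO_\fp$.

Let $G$ be the isometry group of $B$, as an algebraic group over $\Q$. We introduce coordinates on $G$ which are adapted to the marking. Put
$$\fg:=\{W\in\Mat_k(\cO):W+\kappa W^*=0\},\qquad u_X:=1+\kappa XB,\qquad\Psi(X):=X+X^*ZX.$$
We have $W\equiv\kappa W^*$ modulo $\fg$ for every $W$. Moreover
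\begin{equation}\label{key}
u_X^*Zu_X-Z\equiv B^*\Psi(X)B\pmod{\fg},
\end{equation}
because the two sides have the same image under $W\mapsto W+\kappa W^*$. Thus $X\mapsto u_X$ identifies $G$ with the fibre over $0$ of the map
$$\Psi:\Mat_k(\cO)\otimes\Q\to(\Mat_k(\cO)/\fg)\otimes\Q.$$
In these coordinates, left translation by $u_{X_0}\in G$ is the affine map $X\mapsto X_0+u_{X_0}X$. It has determinant $\pm1$ over $\Q$, and it preserves $\Psi$ modulo $\fg$ by \eqref{key}. Let $\omega$ be the quotient of the volume forms on source and target normalized by the lattices $\Mat_k(\cO)$ and $\Mat_k(\cO)/\fg$. Then $\omega$ is a volume form on $G$, invariant up to sign, and at the identity it is normalized by $\fg$. All volumes below are taken with respect to $\omega$.

Let $U_\fp$ be the group of isometries of $(M_\fp,B)$ acting trivially on $D_\fp$. Since $M^\vee=B^{-1}\cO^k$, it consists of the isometries $u_X$ with $X\in\Mat_k(\cO_\fp)$.

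\begin{lemma}\label{volume}
We have $\vol(U_p)=2\beta_p$ if $\zeta=\pm1$, and $\vol(U_\fp)=\beta_\fp$ otherwise.
\end{lemma}
\begin{proof}
Give $\Mat_k(\cO_\fp)$ and $\Mat_k(\cO_\fp)/\fg_\fp$ their Haar probability measures. By the definition of $\omega$, the volume is the density at $0$ of the push-forward of the first measure under $\Psi$. Let $J$ be the Jacobson radical of $\cO_\fp$, let $\F:=\cO_\fp/J$, and let $\fg_\F$ be the image of $\fg$ in $\Mat_k(\F)$.

A residue class $X_0+\Mat_k(J)$ can contribute only if $\Psi(X_0)$ reduces to an element of $\fg_\F$. In this case
\begin{equation}\label{inverse}
(1+X_0^*B)\,u_{X_0}=1+\kappa\big(\Psi(X_0)+\kappa\Psi(X_0)^*\big)B\equiv1\pmod J,
\end{equation}
so $1+X_0^*B$ is invertible. For $X\in\Mat_k(J)$ we have
$$\Psi(X_0+X)-\Psi(X_0)\equiv(1+X_0^*B)X+X^*ZX\pmod{\fg_\fp}.$$
The right hand side induces a permutation of $\Mat_k(J)/\Mat_k(J^i)$ for each $i$, so it is a measure preserving bijection of $\Mat_k(J)$. Therefore the residue class is pushed forward to a uniform measure on the image of $\Mat_k(J)$, and it contributes $1/|\fg_\F|$ to the density. We obtain
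\begin{equation}\label{count}
\vol(U_\fp)=\frac{\#\{X\in\Mat_k(\F):X+X^*ZX\in\fg_\F\}}{|\fg_\F|}.
\end{equation}

This number depends only on the class of $Z$ in $\Mat_k(\F)/\fg_\F$, up to change of basis. That class is the quadratic form $x^2/2$ if $\zeta=\pm1$. Otherwise it amounts to the reduction of $B$, which is skew-hermitian if $\fp$ is unramified and alternating if $\fp$ ramifies. So we may take $Z=Z_0\oplus0$, with $Z_0$ of size $j=j_\fp$. Write $X=\left(\begin{smallmatrix}X_1&X_2\\X_3&X_4\end{smallmatrix}\right)$ accordingly. The condition in \eqref{count} says that $X_1$ solves the same problem for $Z_0$, that $X_2$ is arbitrary, that $X_3$ is determined by $X_1$ and $X_2$, and that $X_4$ is determined up to the corresponding block of $\fg_\F$. Hence the ratio does not change when we replace $Z$ by $Z_0$, and we may assume $k=j$. For $j=0$ the ratio is $1$, as required.

If $B$ is invertible over $\F$, then by \eqref{key} the solutions correspond to the elements of a finite orthogonal, general linear, unitary or symplectic group. The usual formulas for the orders of these groups give the claim.

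It remains to treat $\zeta=\pm1$, $p=2$ and $j$ odd. The quadratic form is then $q_0\oplus x_j^2$, where $q_0$ has non-degenerate polar form $B_0$. Write $X=\left(\begin{smallmatrix}X_1&x\\y^*&t\end{smallmatrix}\right)$ and $u:=1+X_1B_0$. The condition in \eqref{count} becomes
$$q_0\circ u=q_0+B_0(y,\cdot)^2,\qquad(1+X_1^*B_0)x=y,\qquad t+t^2=q_0(x).$$
The first equation is solvable for $y$ exactly when $u$ is symplectic, and then $y$ is unique. The second gives $x=uy$, as in \eqref{inverse}. The Arf invariants of $q_0+B_0(y,\cdot)^2$ and $q_0$ differ by $q_0(y)$, so $q_0(y)=0$. The first equation now gives $q_0(x)=0$, and both values of $t$ are allowed. There are thus $2|\mathrm{Sp}_{j-1}(\F_2)|$ solutions, and the ratio is again $2\beta_2$.
\end{proof}

\subsection{The mass formula in our setting}

\begin{prop}\label{mass}
Assume that $k\geq1$ and $m^\zeta_k(D)\neq0$. If $\zeta=\pm1$, then
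$$m_k(D)=c_k\,|D|^{(k-1)/2}\prod_p\beta_p^{-1},\qquad\text{where } c_1=\frac12\ \text{ and }\ c_k=\prod_{i=2}^k\frac{\Gamma(i/2)}{2\pi^{i/2}}\ \text{ for }k\geq2.$$
If $\zeta\neq\pm1$, then
$$m^\zeta_k(D)=2\,|\mathrm{disc}\,E_0|^{k/2}\,|\mathrm{disc}\,E|^{k(k-1)/4}\left(\prod_{i=1}^k\frac{(i-1)!}{(2\pi)^i}\right)^{e/2}|D|^{k/2}\prod_\fp\beta_\fp^{-1}.$$
The products are taken in order of increasing residue characteristic.
\end{prop}
\begin{proof}
Fix one marked lattice $M$. By Lemma \ref{local}(2) and the Hasse principle for quadratic and hermitian spaces, the marked lattices correspond to the double cosets $G(\Q)\backslash G(\mathbb{A}_f)/\prod U_\fp$, and their automorphism groups are the stabilizers. The Tamagawa number is $2$ for a unitary group and for a definite $\SO_k$ with $k\geq2$ (see \cite{We}, Chapter IV), and it is $1$ for the trivial group $\SO_1$. Call it $\tau$. Then
$$m_k(D)=\frac{\tau/2}{\vol(\SO(M\otimes\R))\prod_p\frac12\vol(U_p)},\qquad m_k^\zeta(D)=\frac{\tau}{\vol(G(\R))\prod_\fp\vol(U_\fp)}\quad(\zeta\neq\pm1).$$
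The first identity is the usual mass formula when each $U_p$ is replaced by $\Or(M_p)$, which contains a reflection. Passing to $U_p$ multiplies both sides by the same index.

By Lemma \ref{volume}, only the real volume remains to be found. If $\zeta=\pm1$, write $B=P^*P$ over $\R$. The substitution $X\mapsto PXP^*$ leads to the standard orthogonal group, and it multiplies volumes in $\fg\otimes\R$ by $|\det P|^{k-1}=|D|^{(k-1)/2}$. The standard $\SO(k)$ has volume $\prod_{i=2}^k2\pi^{i/2}/\Gamma(i/2)$.

If $\zeta\neq\pm1$, write $B=\pm\sqrt{-1}\,P^*P$ at each of the $e/2$ real places of $E_0$. The same substitution multiplies volumes by $|\mathrm{N}_{E/\Q}\det B|^{k/2}=|D|^{k/2}$. For the metric given by $\Tr X^2$ at each place, the lattice $\fg$ of hermitian matrices has covolume $|\mathrm{disc}\,E_0|^{k/2}|\mathrm{disc}\,E|^{k(k-1)/4}$, and $\mathrm{U}(k)$ has volume $\prod_{i=1}^k(2\pi)^i/(i-1)!$. The formulas follow.
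\end{proof}

\begin{prop}\label{exist}
\begin{enumerate}
\item \emph{(\cite{Ni}, Theorem 1.10.1)} We have $m_k(D)\neq0$ if and only if $D$ has signature $k$ modulo $8$, $\ell_p\leq k$ for all $p$, and for each $p$ with $j_p=0$ the unit $|D|/\det K_p$ is a square in $\Z_p$ (up to sign, if $p=2$).
\item Let $\zeta\neq\pm1$. Assume that $D=d(P)$ for a $\zeta$-lattice $P$ whose hermitian form $B/\delta$ has signature $(k+t,t)$ at every real place. Then $m_k^\zeta(D)\neq0$ if and only if $\ell_\fp\leq k$ for all $\fp$.
\end{enumerate}
\end{prop}
\begin{proof}
We prove (2). The condition is clearly necessary. A hermitian space of dimension at least three which is indefinite at all real places is isotropic. Hence $P\otimes\Q$ is the sum of $t$ hyperbolic planes and a positive definite space $V$ of dimension $k$. If $\ell_\fp\leq k$, then $P_\fp$ has a unimodular orthogonal summand of rank at least $2t$. By Lemma \ref{local}(1), it is the sum of $t$ hyperbolic planes and an even lattice $M_\fp$ with discriminant form $D_\fp$. By Witt cancellation we can place $M_\fp$ in $V_\fp$. For almost all $\fp$ it has an orthonormal basis, so we may take it to be the completion of one fixed lattice in $V$. The $M_\fp$ are then the completions of a positive definite $\zeta$-lattice with discriminant form $D$.
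\end{proof}

\section{The counting formula}

\subsection{Two preliminary results}

We first show that the transcendental lattice determines the Mukai lattice.

\begin{prop}\label{extend}
Let $Y$ and $Y'$ be smooth cubic fourfolds. Every Hodge isometry $T(\A_Y)\cong T(\A_{Y'})$ extends to a Hodge isometry $\tilde H(\A_Y,\Z)\cong\tilde H(\A_{Y'},\Z)$. Hence $Y'$ is a Fourier-Mukai partner of $Y$ if and only if $T(\A_{Y'})$ is Hodge isometric to $T(\A_Y)$.
\end{prop}
\begin{proof}
Put $N:=N(\A_Y)$ and $N':=N(\A_{Y'})$. The given isometry induces an isometry $\psi:d(N)\cong d(N')$, and we have to lift $\psi$ to an isometry $N\cong N'$. If $r=0$, both lattices are $A_2$ and one of $\pm\mathrm{id}$ is a lift. Assume $r\geq1$.

By Lemma \ref{local}(2), $\psi$ lifts to $u_p:N_p\cong N'_p$ for every $p$. By the Hasse-Minkowski theorem we may regard $N$ and $N'$ as lattices in the same rational space $V$, and we may take $u_p=1$ for almost all $p$. If $v\in N_p$ and $v^2/2$ is a unit, the reflection $s_v$ preserves $N_p$ and acts trivially on $d(N_p)$. So we are free to replace $u_p$ by $u_ps_v$. Using a root $\lambda$ of $A_2\subset N$, we arrange that $\det u_p=1$ for all $p$.

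Let $\theta$ be the spinor norm, normalized by $\theta(s_v)=v^2/2$. Choose $a\in\Q^\times$ such that $\theta(u_p)/a$ is a unit modulo squares for every $p$. Since $-1$ is not a square in $\Z_3^\times$, we can choose the sign of $a$ so that $\theta(u_3)=a$. For $p\neq3$, the form $x^2-xy+y^2$ of $A_2$ represents every unit of $\Z_p$. Replacing $u_p$ by $u_ps_\lambda s_v$ for a suitable $v\in A_2\otimes\Z_p$, we get $\theta(u_p)=a$ for all $p$.

The space $V$ is indefinite of dimension at least three. So there is $\gamma\in\SO(V)$ with $\theta(\gamma)=a$ (see \cite{OM}, 101:8). The rotations $\gamma^{-1}u_p$ have trivial spinor norm, and almost all of them preserve $N_p$. By strong approximation (see \cite{OM}, 104:4), there is $\gamma'\in\SO(V)$ such that, for all $p$, the isometry $(\gamma\gamma')^{-1}u_p$ preserves $N_p$ and acts trivially on $d(N_p)$. Then $\gamma\gamma'$ maps $N$ onto $N'$ and induces $\psi$. The last assertion follows from Theorem \ref{dertor}.
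\end{proof}

Next we describe the image of the period map without reference to roots.

\begin{prop}\label{character}
A point $\sigma\in Q$ is a period of a smooth cubic fourfold if and only if
$$\det g=\zeta(g)^{48}\qquad\text{for every } g\in\Gamma_\sigma.$$
\end{prop}
\begin{proof}
If $\sigma$ is not such a period, it is orthogonal to a short or long root $v$. The reflection $s_v$ lies in $\Or(L^0)$, so one of $\pm s_v$ lies in $\Gamma_\sigma$. This element $g$ has $\zeta(g)=\pm1$, and $\det g=-1$ because $L^0$ has even rank. So the identity fails.

Conversely, let $\sigma$ be a period of the smooth cubic $\{f=0\}$, and let $g\in\Gamma_\sigma$. By Theorem \ref{periods}(3), $g$ is induced by an automorphism $a$ of the six-dimensional space $V$ of linear forms. We scale $a$ so that it fixes $f$, and put $\lambda:=\det a$. Let $\mathcal{J}$ be the Jacobian ring of $f$. The residue map of \cite{Gr} gives equivariant isomorphisms
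$$H^{3,1}\cong\det V,\qquad H^{2,2}_{\mathrm{prim}}\cong\mathcal{J}_3\otimes\det V.$$
In particular $\zeta(g)=\lambda$. The map $x\otimes\partial\mapsto x\,\partial f$ gives an equivariant exact sequence
$$0\to V\otimes V^*\to\mathrm{Sym}^3V\to\mathcal{J}_3\to0.$$
The determinant of $a$ is $1$ on $V\otimes V^*$ and $\lambda^{3\cdot56/6}=\lambda^{28}$ on $\mathrm{Sym}^3V$. As $\dim\mathcal{J}_3=20$, the determinant of $g$ on $H^{2,2}_{\mathrm{prim}}$ is $\lambda^{28}\lambda^{20}$. Finally, $H^{3,1}$ and $H^{1,3}$ are dual to each other, so $\det g=\lambda^{48}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{lemma}\label{finite}
The sets $\cR_\zeta$ and the groups $\Aut(R,g)$ are finite. The number of terms of \eqref{formula} is bounded independently of $Y$.
\end{lemma}
\begin{proof}
Let $(R,g)\in\cR_\zeta$. The index of $A_2\oplus S$ in $R$ is $1$ or $3$, so $S^\vee\cap R^\vee$ has index at most $3$ in $S^\vee$. The operator $\Phi_\zeta(g)$ maps this sublattice injectively into $S$. Since $g|_S$ has finite order, we get
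$$|d(S)|\leq3\,|\det\Phi_\zeta(g|_S)|\leq3\cdot2^{es}.$$
There are finitely many definite lattices of bounded rank and discriminant, and each has finitely many isometries. This proves the first assertion. A gluing is the graph of a homomorphism from a subgroup of $d(R)$ to $d(T)$. As $d(T)$ is generated by $22$ elements, the number of gluings is bounded in terms of $R$. We conclude because $w\leq66$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1: averaging the character.} Let $\mathcal{E}$ be the set of primitive embeddings $\iota:T\hookrightarrow L^0$. Each $\iota$ defines a point $\sigma=\iota(T^{2,0})$ of $Q$, with transcendental lattice $\iota(T)$. The group $\Gamma\times\Or_{\mathrm{Hdg}}(T)$ acts on $\mathcal{E}$ by $(g,\zeta)\cdot\iota=g\iota\zeta^{-1}$. Since $\Or(L^0)=\Gamma\times\{\pm1\}$, the orbits correspond to the Hodge isometry classes of points of $Q$ whose transcendental lattice is Hodge isometric to $T$. There are finitely many of them, by the case $g=1$ of Step 2 below. The stabilizer of $\iota$ consists of the pairs $(g,\zeta(g))$ with $g\in\Gamma_\sigma$.

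By Proposition \ref{extend} and Theorem \ref{periods}(1), $\FM(Y)$ is in bijection with the set of orbits for which $\sigma$ is a period of a smooth cubic. The average of a character of a finite group is $1$ if the character is trivial and $0$ otherwise. So Proposition \ref{character} gives
$$\#\FM(Y)=\sum_{[\iota]}\frac1{|\Gamma_\sigma|}\sum_{g\in\Gamma_\sigma}\det(g)\,\zeta(g)^{-48},$$
where $[\iota]$ runs over \emph{all} the orbits.

The right hand side is the sum of $\det(g)\zeta^{-48}$ over the orbits of $\Gamma\times\Or_{\mathrm{Hdg}}(T)$ on the triples $(\iota,g,\zeta)$ with $g\iota=\iota\zeta$, each orbit being weighted by the inverse order of its stabilizer. Here $\Gamma$ acts on $g$ by conjugation. Passing to the subgroup $\Gamma$, of index $w$, multiplies such a weighted sum by $w$. Therefore
\begin{equation}\label{trace}
\#\FM(Y)=\frac1w\sum_{\zeta^w=1}\zeta^{-48}\sum_{(\Lambda,g)}\frac{\det g}{|\Aut(\Lambda,g)|}.
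\end{equation}
In the inner sum, $\Lambda$ is an even unimodular lattice of signature $(4,20)$ containing $A_2\oplus T$, with $T$ primitive, and $g$ is an isometry of $\Lambda$ which restricts to $\mathrm{id}\oplus\zeta$. Isomorphisms of pairs are the identity on $A_2\oplus T$. We have used the uniqueness of the embedding of $A_2$ recalled in Section 2.2.

\medskip
\noindent\textbf{Step 2: decomposing a pair.} Fix $\zeta$ and a pair $(\Lambda,g)$. Let $F$ be the kernel of $\Phi_\zeta(g)$ on $A_2^\perp$. It is a primitive sublattice containing $T$. The orthogonal complement of $T$ in $F$ is negative definite, and we write it as $M(-1)$. In particular $F$ is non-degenerate, and $M$ is a positive definite $\zeta$-lattice.

Put $R:=F^\perp\subset\Lambda$. It contains $A_2$, and $S:=R\cap A_2^\perp$ is negative definite. The operator $\Phi_\zeta(g)$ is injective on $S$, since $S\cap F=0$. It kills $d(R)$, which is equivariantly isomorphic to $d(F(-1))$. Thus $(R,g|_R)$ belongs to $\cR_\zeta$, and $M$ has rank $k=(r-s)/e$ over $\Z[\zeta]$. The saturation $P$ of $R\oplus T$ in $\Lambda$ is given by a gluing $H$ stable under $g\oplus\zeta$. Its orthogonal complement is $M(-1)$. Since $\Lambda$ is unimodular, we get an equivariant isometry
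$$\varphi:d(M)\cong d(P)=H^\perp/H.$$

Conversely, start from $(R,g)\in\cR_\zeta$, a stable gluing $H$, and a marked lattice $(M,\varphi)$ of rank $(r-s)/e$ with $\varphi:d(M)\cong H^\perp/H$. Glue $R$ and $T$ along $H$, and then glue $M(-1)$ along $\varphi$. The result is an even unimodular lattice $\Lambda$ of signature $(4,20)$, in which $R$, $T$ and $M(-1)$ are primitive, and $g\oplus\zeta\oplus\zeta$ extends to it. As $\Phi_\zeta(g)$ is injective on $S$, its kernel on $A_2^\perp$ is the saturation of $T\oplus M(-1)$.

The two constructions are inverse to each other. An isomorphism of pairs $(\Lambda,g)$ is the same as an isomorphism of the pairs $(R,g)$ together with one of the lattices $M$, compatible with $H$ and $\varphi$. It follows that the pairs $(\Lambda,g)$ lying over a given element of $\cR_\zeta$ have total weight
$$\frac1{|\Aut(R,g)|}\sum_Hm^\zeta_{(r-s)/e}(H^\perp/H).$$

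\medskip
\noindent\textbf{Step 3: the sign.} We have $\det g=\det(g|_S)\det(g|_F)$. If $\zeta\neq\pm1$, the second factor is $1$. If $\zeta=1$, then $g|_S$ does not have the eigenvalue $1$, so $\det g=(-1)^s$. If $\zeta=-1$, then $g|_S$ does not have the eigenvalue $-1$, so $\det g=\det(g|_F)=(-1)^{22-s}$. In all cases $\det g=\sgn(R,g)$, and \eqref{trace} becomes \eqref{formula}. The other assertions follow from Lemma \ref{finite}, from Section 3.2 and from the next remark.
\end{proof}

\begin{rmk}\label{existrmk}
Let $\zeta\neq\pm1$. By Step 2, the pair $(R,g)$ contributes nothing unless $d(R)$ is the discriminant form of a $\zeta$-lattice $F'$ of signature $(20-s,2)$, whose negative directions lie at the real place given by $E_0\subset\R$: take $F'=F(-1)$. This condition does not involve $Y$, so the pairs which violate it can be removed from $\cR_\zeta$ once and for all. For the remaining pairs, $H$ defines an overlattice of $F'\oplus T$ with discriminant form $H^\perp/H$. Its hermitian signature is $(k+t,t)$ at every real place, where $t=(22-r)/e$. By Proposition \ref{exist}(2), the mass $m_k^\zeta(H^\perp/H)$ is non-zero exactly when $H^\perp/H$ is generated by $k$ elements over $\Z[\zeta]$.
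\end{rmk}

\section{Applications of the counting formula}

\subsection{Proof of Theorem \ref{growth}}

\begin{lemma}\label{size}
Let $k\geq1$ and $ek\leq20$, and assume that $m_k^\zeta(D)\neq0$. If $\zeta\neq\pm1$, then $m_k^\zeta(D)\ll|D|^{k/2+\eps}$. If $\zeta=\pm1$, then
$$|D|^{(k-1)/2-\eps}\ll m_k(D)\ll|D|^{(k-1)/2+\eps},$$
and $m_k(D)\gg|D|^{(k-1)/2}/\log\log3|D|$ for $k\geq3$. All the constants are effective, except in the lower bound for $k=2$.
\end{lemma}
\begin{proof}
We apply Proposition \ref{mass}. All the local factors lie between two positive absolute constants. So the primes dividing $|D|$ contribute a factor between $C^{-\nu(|D|)}$ and $C^{\nu(|D|)}$ for an absolute $C$, and $C^{\nu(|D|)}\ll|D|^\eps$. At the other primes we have $j_\fp=k$.

If $\zeta\neq\pm1$, these remaining factors belong to a convergent product which depends only on $\zeta$ and $k$. Let $\zeta=\pm1$. The remaining factors are $1$ for $k=1$, and $1+O(p^{-2})$ for $k\geq3$. For $k=2$ they contribute $L(1,\chi)$, where $\chi$ is the Kronecker symbol of $-|D|$. This value is $\ll\log|D|$, and it is $\gg|D|^{-\eps}$ by Siegel's theorem.

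Finally, we have $\beta_p\leq1$ unless $j_p=2$, in which case $\beta_p\leq1+1/p$. For $k\geq3$ this case requires $p$ to divide $|D|$, and $\prod_{p\mid|D|}(1+1/p)\ll\log\log3|D|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
By Lemma \ref{finite}, formula \eqref{formula} has a bounded number of terms, and in each of them $|H^\perp/H|=d\,|d(R)|/|H|^2$ is within a bounded factor of $d$. The terms with $\zeta=1$ and $s=0$ add up to $\mu_r(A_2)/w$. This number is positive, because $Y$ itself provides an embedding of $T$ in $L^0$. By Lemma \ref{size},
$$d^{(r-1)/2-\eps}\ll\mu_r(A_2)\ll d^{(r-1)/2+\eps},$$
and the sharper lower bound of the statement holds for $r\geq3$.

If $s=0$, then $(R,g)=(A_2,\mathrm{id})$ and $3$ divides $\Phi_\zeta(1)$, so the order of $\zeta$ is a power of $3$. Hence the other terms are of three kinds:
\begin{itemize}
\item those with $k=0$, which are bounded;
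\item those with $\zeta=\pm1$ and $1\leq k\leq r-1$, which are $O(d^{(r-2)/2+\eps})$;
\item those with $\zeta\neq\pm1$ and $1\leq k\leq\lfloor r/2\rfloor$, which are $O(d^{k/2+\eps})$.
\end{itemize}
If $r\geq3$, then $\lfloor r/2\rfloor\leq r-2$, and we obtain the asymptotic formula. If $r=2$, a term of the third kind has $s=0$ and $\zeta$ of order $3$. It is non-negative and $O(d^{1/2+\eps})$, while the first two kinds are $O(d^\eps)$. If $r=1$, only the first kind occurs. In each case the two-sided estimate follows, using also $\#\FM(Y)\geq1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{torelli}]
If $\rho\geq3$ and $\#\FM(Y)\leq n$, then $d$ is bounded by Theorem \ref{growth}. There are finitely many definite lattices of bounded rank and discriminant. If $\rho=21$, the lattice $T$ is definite of rank two as well, and it carries only two Hodge structures of K3 type. Each of them belongs to finitely many cubics, by Proposition \ref{extend} and Theorem \ref{main}.
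\end{proof}

\subsection{Proof of Theorem \ref{low}}

Since $w=2$, only $\zeta=\pm1$ occur in \eqref{formula}. We collect the terms which have the same lattice $R\supset A_2$. Let $\Aut(R)$ be the group of isometries of $R$ fixing $A_2$ pointwise. We may assume that $\mu_{r-s}(R)\neq0$. Then $s\leq5$, and $R$ embeds primitively in $\tilde\Lambda$, so that $S\subset L^0$.

Let $W_R$ be the group of isometries of $L^0$ which are the identity on the orthogonal complement $F$ of $S$. An element $g\in\Aut(R)$ acting as $\zeta=\pm1$ on $d(R)$ extends to an element of $\Gamma$ acting as $\zeta$ on $F$, and then $\zeta g|_{L^0}\in W_R$. As $\Or(L^0)=\Gamma\times\{\pm1\}$, this is a bijection between the pairs $(\zeta,g)$ and $W_R$. Moreover $g-\zeta$ is injective on $S$ exactly when $\zeta g$ fixes no non-zero vector of $S$. If $f(R)$ is the number of elements of $W_R$ with this property, formula \eqref{formula} reads
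\begin{equation}\label{collected}
\#\FM(Y)=\frac12\sum_R(-1)^s\frac{f(R)}{|\Aut(R)|}\,\mu_{r-s}(R).
\end{equation}
The short and long roots of $L^0$ contained in $S$ form a root system $\Sigma$, which is preserved by $W_R$.

\begin{lemma}\label{weyl}
If $s\leq5$, then $W_R$ is the Weyl group of $\Sigma$.
\end{lemma}
\begin{proof}
The Weyl group is contained in $W_R$ and is transitive on the chambers. So it is enough to show that an element $u\in W_R$ preserving a chamber is trivial. Such a $u$ fixes an interior point of the chamber. Hence the orthogonal complement $S'\subset S$ of its fixed lattice contains no root. By Theorem \ref{periods}, a very general $\sigma\in Q$ orthogonal to $S'$ is a period of a smooth cubic, on which $u$ or $-u$ is induced by an automorphism. These cubics have $20-\rk S'\geq15$ moduli. By the classification in \cite{GL}, the smooth cubic fourfolds with a non-trivial automorphism form finitely many families of dimension at most $14$. Therefore $u=\pm1$, and $u=1$ because it fixes $F$.
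\end{proof}

Let $R_1$ and $R_2$ be the even overlattices of index three of $A_2\oplus\langle-6\rangle$ and $A_2\oplus A_2(-1)$. They are unique up to isomorphism, since $-1$ on the second summand exchanges the two possible gluings. We have $d(R_1)\cong d(A_1)$ and $d(R_2)=0$.

\begin{lemma}\label{list}
If $s\leq5$ and $f(R)\neq0$, then $R$ is isomorphic to one of
$$A_2\oplus\Delta(-1),\qquad R_1\oplus\Delta(-1),\qquad R_2\oplus\Delta(-1),$$
with $\Delta$ of type $ADE$. For these lattices, $\Sigma$ consists of the roots of $\Delta$ together with, respectively, nothing, one pair of long roots, and a system of type $G_2$.
\end{lemma}
\begin{proof}
By Lemma \ref{weyl}, $\Sigma$ spans $S\otimes\Q$. If $v$ is a long root, then $v/3$ generates $d(L^0)$. So, if $v'\neq\pm v$ is another long root of $S$, one of the vectors $(v\pm v')/3$ lies in $S$. Its square is non-zero and has absolute value less than $24/9$, so it is a short root, and $v$ and $v'$ are not orthogonal. Hence all the long roots lie in one irreducible component of $\Sigma$, which is $\{\pm v\}$ or of type $G_2$. The other components are of type $ADE$, and they span a lattice $\Delta(-1)$.

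The lattice $S_0$ spanned by $\Sigma$ is thus $\Delta(-1)$, $\langle-6\rangle\oplus\Delta(-1)$ or $A_2(-1)\oplus\Delta(-1)$. It has a basis of roots $b_i$, at most one of which is long. By successive rounding along the Gram-Schmidt basis, every vector of $S_0\otimes\R$ is congruent modulo $S_0$ to a vector $x$ with
\begin{equation}\label{cover}
|x^2|\leq\frac14\sum_i|b_i^2|.
\end{equation}
This bound is at most $14/4<4$. So a non-zero class of $S/S_0$ would contain a short root, which is absurd. Thus $S=S_0$.

If $S$ contains a long root $v$, then $c+v/3\in\tilde\Lambda$ for some $c\in A_2^\vee$. This vector generates $R$ over $A_2\oplus S$, which gives the second and third cases. Assume that $S$ has no long root and that $R\neq A_2\oplus S$. Then $R$ contains a vector $c+x$, with $c$ a generator of $d(A_2)$ and $x\in(L^0)^\vee$, so that $x^2\equiv-2/3$ modulo $2\Z$. By \eqref{cover} we may assume that $|x^2|\leq10/4<8/3$. Then $x^2=-2/3$ and $3x$ is a long root, a contradiction. The same observations determine $\Sigma$ for each of the listed lattices.
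\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
By \cite{ST}, the number of elements of a Weyl group without non-zero fixed vectors is the product of the exponents. This product is $1$ for $A_1$ and $5$ for $G_2$. In the three cases of Lemma \ref{list}, we get
$$f(R)=e_1\cdots e_n,\qquad e_1\cdots e_n,\qquad 5\,e_1\cdots e_n,$$
with $s=n$, $n+1$ and $n+2$. The group $\Aut(R)$ is $\Or(S)$ in the first case. In the other two it consists of the isometries of $S$ which fix the class of $v/3$ in $d(S)$, and these preserve the component containing the long roots. So $\Aut(R)$ is $\Or(\Delta)$, $\Or(\Delta)$ and $\mathfrak{S}_3\times\Or(\Delta)$, respectively. The coefficients in \eqref{collected} are therefore $c(\Delta)$, $-c(\Delta)$ and $\frac56c(\Delta)$. Since $\mu_k(R)$ depends only on $d(R)$, the theorem follows.
\end{proof}

\subsection{Examples}

Let $h(-n)$ and $u(-n)$ be the class number and the number of units of the quadratic order of discriminant $-n$. By Proposition \ref{mass} and Dirichlet's class number formula, the non-zero masses of rank one and two are
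$$m_1(D)=2^{\nu(|D|/2)-1},\qquad m_2(D)=2^{\#\{p\,:\,j_p=0\}}\,\frac{h(-|D|)}{u(-|D|)}.$$
Note that $\mu_0(C)=0$ unless $d=|d(C)|$. We also use that, for an odd prime $p$, a non-degenerate finite quadratic form of order $2p$ is determined by its signature modulo $8$.

\begin{ex}\label{ex2}
Let $\rho=2$. Then $d\geq8$, so $\#\FM(Y)=\frac12\mu_1(A_2)$. If $d\equiv2\pmod6$, the only gluing is $H=0$, and we get $2^{\nu(d/2)-1}$ partners. In particular, $Y$ is its own only partner whenever $d/2$ is a prime congruent to $1$ modulo $3$.

If $d\equiv0\pmod6$, then $d(T)\cong d(A_2(-1)\oplus\langle d/3\rangle)$ by \cite{Has}, Section 3.2, and $H=0$ does not contribute. The other gluings correspond to the elements of $d(T)$ of order $3$ and square $-2/3$, and each has $H^\perp/H\cong d(\langle d/3\rangle)$. There are $6$ such elements if $27\mid d$, there are $4$ if $d\equiv36\pmod{54}$, and there are $2$ otherwise. The number of partners is accordingly $3$, $2$ or $1$ times $2^{\nu(d/6)-1}$. We recover \cite{Per}, Theorem 1.1, and \cite{FL2}, Theorem 1.1.
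\end{ex}

\begin{ex}\label{ex3}
Let $\rho=3$, $w=2$ and $d\notin\{1,4,9,12\}$. Then
$$\#\FM(Y)=\frac12\mu_2(A_2)-\frac14\mu_1\big(A_2\oplus A_1(-1)\big)-\frac12\mu_1(A_1).$$
Assume that $d>3$ is prime, so that all the gluings are trivial. The first term is $h(-3d)/4$. We have $\mu_1(A_1)=1$, because $d(A_1)\oplus d(T)$ and $d(\langle2d\rangle)$ have the same signature. The remaining mass is $0$ or $2$. As the total is an integer, we conclude that
$$\#\FM(Y)=\left\lceil\frac{h(-3d)}4\right\rceil-1.$$
\end{ex}

\begin{ex}
Let $\rho=4$ and $d=2p$, with $p\equiv1\pmod{12}$ prime. Then $d(T)\cong d(\langle2p\rangle)$, and the terms of Theorem \ref{low} are the following.
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c}
\text{term}&\text{coefficient}&\text{value}\\\hline
\mu_3(A_2)&1&(p+1)/12\\
\mu_2(A_2\oplus A_1(-1))&-1/2&(h(-3p)+h(-12p))/2\\
\mu_2(A_1)&-1&h(-4p)/2\\
\mu_1(A_2\oplus A_1(-1)^{\oplus2})&1/8&4\\
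\mu_1(A_2\oplus A_2(-1))&1/6&0\\
\mu_1(A_1\oplus A_1(-1))&1/2&1\\
\mu_1(0)&5/6&1
\end{array}$$
Hence every such cubic fourfold satisfies
$$\#\FM(Y)=\frac{p+23}{24}-\frac{h(-3p)+h(-12p)}8-\frac{h(-4p)}4.$$
\end{ex}

\end{document}
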